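# Exact Law of Exponential Quantum Spreading in the Double-Kicked Rotor near High-Order Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The on-resonance double-kicked rotor spreads exponentially in momentum when its effective Planck constant is detuned by a small $\epsilon$ from $2\pi p/q$, with $p$ and $q$ odd. H. Wang *et al.* [Phys. Rev. E **88**, 052919 (2013)] traced this effect to a flat Floquet band, but their pseudoclassical map does not reproduce the rate for $q>1$. We prove the exponential law for flat-band states at every such resonance and for every kick strength $k$ outside a discrete set. The law holds throughout the window $1\ll\langle\hat l^2\rangle\ll\epsilon^{-2}$, and we obtain its exact rate, prefactor and limiting momentum distribution. Under a further condition, which holds for weak kicks, we also obtain the crossover to saturation. For $q=3$ and $k<4\pi/3$, apart from one narrow interval, $\langle\hat l^2\rangle^{1/2}$ grows at the rate $\frac{\epsilon k}{2}\left|1+\frac{3k}{2}\cot\frac{3k}{4}\right|$ per period. This accounts for the reported freezing near $k\approx2.4$.

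## I. Introduction

Sustained exponential growth of an observable is unusual in a driven quantum system. The on-resonance double-kicked rotor (ORDKR) [1] provides an example. Exponential quantum spreading (EQS) was discovered in this model in Ref. [2], for effective Planck constants close to $2\pi p/q$ with $p,q$ odd. The case $q=1$ was explained there by the pseudoclassical method [3], in which the detuning acts as a Planck constant.

Wang, Wang, Guarneri, Casati and Gong [4] treated $q>1$. They identified the flat Floquet band [4,5] as the essential ingredient, and used a Born-Oppenheimer ansatz [6] to derive a map whose separatrices explain EQS qualitatively. Their numerical rates, however, differ from those of the map by a factor $g(k)$, which nearly vanishes at $k\approx2.4$ when $q=3$. They left its determination open. Later work has addressed nonsmooth kicks [7] and a branching pseudoclassical dynamics [8], and Ref. [9] gives a recent review. To our knowledge, the correct rate has not been derived for any $q>1$, and the exponential law has not been proved even for $q=1$.

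Here we settle both points. The flat band is the zero-momentum section of a band that depends on both pseudoclassical coordinates. The eigenphase of this band is the effective Hamiltonian, and its slope across the section can be computed exactly.

Several of our tools come from elsewhere. Matrix symbols near a rational flux are familiar from Harper's equation [10], and the reduction to one band follows Ref. [11]. The growth estimate uses an escape function, as in work on exponential growth for transport equations [12]. Propagation near hyperbolic points on logarithmic time scales is studied in Ref. [13]. Our treatment is entirely analytic.

Section II describes the flat band and introduces the velocity field that controls EQS. Section III states and proves the spreading law and then evaluates the rate. Section IV concludes. Technical proofs are collected in the Appendices.

## II. ORDKR near an odd resonance

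### A. Spinor states and the Floquet symbol

With $\hat l=-id/d\theta$, the Floquet operator is
$$
\hat U_\epsilon=\hat M_\tau^\dagger\hat V\hat M_\tau\hat V,\qquad \hat M_\tau=e^{-i\tau\hat l^2/2},\qquad \hat V=e^{-ik\cos\theta},\qquad \tau=\frac{2\pi p}{q}+\epsilon. \tag{1}
$$
Here $p$ and $q=2q_0+1$ are odd and coprime, and $k>0$ is fixed. We take $\epsilon>0$. This loses nothing, since complex conjugation followed by $\theta\to\theta+\pi$ reverses $\tau$.

Write $\hat M_{2\pi p/q}=Ge^{i\pi\hat l}$. The eigenvalues $G_l=e^{-i\pi(p-q)l^2/q}$ have period $q$, and $\hat U_0=G^\dagger\hat V^\dagger G\hat V$. We represent a state $\psi$ isometrically by the spinor
$$
\Psi_j(x)=q^{-1/2}\psi(\theta_j),\qquad \theta_j=x+2\pi j/q,\qquad j\in\mathbb Z_q ,
$$
with $x$ running over the whole circle. Then $\hat l=-i\partial_x$, and $\hat V$ becomes the diagonal matrix $V(x)$ with entries $d_j=e^{-ik\cos\theta_j}$. The operator $G$ becomes a constant matrix. Completing the square gives
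$$
G_{ab}=\frac1q\sum_{l\in\mathbb Z_q}G_l\,e^{2\pi il(a-b)/q}=\text{const}\cdot c_ac_b\,\omega^{ab},\qquad \omega=e^{-2\pi i\bar p/q}, \tag{2}
$$
where $|c_a|=1$ and $p\bar p\equiv1\pmod q$.

For a symbol $a(x,I)=\sum_na_n(I)e^{inx}$, define the Weyl quantization by
$$
\langle l'|\mathrm{Op}(a)|l\rangle=a_{l'-l}\big(\epsilon(l+l')/2\big).
$$
Comparing matrix elements shows that $e^{i\epsilon\hat l^2/2}a(x)e^{-i\epsilon\hat l^2/2}=\mathrm{Op}(a(x+I))$. Thus $\hat U_\epsilon=\mathrm{Op}(G^\dagger V(x+I)^\dagger G)\,V(x)$ exactly, and its leading symbol is
$$
\mathcal U(x,I)=G^\dagger V(x+I)^\dagger G\,V(x). \tag{3}
$$

We use the following standard facts for symbols that are bounded together with all their derivatives [14]. Our convention is $\{a,b\}=\partial_Ia\,\partial_xb-\partial_xa\,\partial_Ib$.

- $\mathrm{Op}(a)$ is bounded uniformly in $\epsilon$.
- $\mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}(a\#b)$, where $a\#b=ab+\frac{\epsilon}{2i}\{a,b\}+O(\epsilon^2)$. For scalar symbols the $\epsilon^2$ term cancels in commutators.
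- If $a\le\lambda$, then $\mathrm{Op}(a)\le\lambda+O(\epsilon)$ (sharp Gårding inequality).

We write $\|f\|_n=\|(1+|\hat l|)^nf\|$. Constants $C$ do not depend on $\epsilon$ or on time.

### B. Spectral properties and the flat-band velocity

The equation $\mathcal U(x,0)u=u$ is equivalent to $[V(x),G]u=0$. By Eq. (2), this says that $(c_ju_j)$ lies in the kernel of
$$
N_{ab}(x)=\omega^{ab}(d_a-d_b). \tag{4}
$$
This matrix is antisymmetric and of odd order, hence singular. That is the proof of the flat band given in Ref. [5].

Let $\mathrm{Pf}_j(x)$ be the Pfaffian of $N$ with row and column $j$ deleted, with $\mathrm{Pf}_0=1$ if $q=1$. The kernel is one-dimensional exactly when some $\mathrm{Pf}_j\neq0$, and it is then spanned by $((-1)^j\mathrm{Pf}_j)_{j=0}^{q-1}$. We call the flat band *isolated* if this holds for every $x$. In that case it has a smooth periodic unit eigenvector $u(x)$, and we define
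$$
v(x)=k\sum_j|u_j|^2\sin\theta_j=k\,\frac{\sum_j|\mathrm{Pf}_j|^2\sin\theta_j}{\sum_j|\mathrm{Pf}_j|^2},\qquad \Lambda=\max_{v(x)=0}\,[-v'(x)]. \tag{5}
$$

By Eq. (4), the substitutions $x\to-x$ and $x\to x+2\pi/q$ reflect and shift the weights $|u_j|^2$. The substitution $x\to x+\pi$ multiplies $N_{ab}$ by $-1/(d_ad_b)$ and leaves the weights unchanged. Hence $v(-x)=v(x+\pi/q)=-v(x)$. In particular, $v$ vanishes at all multiples of $\pi/q$, and $\Lambda\ge|v'(0)|$. We call $k$ *regular* if the band is isolated, $\Lambda>0$, and $v$ has no other zeros.

**Proposition.** *Let $p,q$ be odd and coprime. The flat band is isolated and $\Lambda>0$ for all $k>0$, with at most finitely many exceptions in each bounded interval. All sufficiently small $k>0$ are regular.*

The proof is given in Appendices A and C.

To see the meaning of $v$, continue the eigenvalue $1$ to an eigenvalue $e^{-iE(x,I)}$ of $\mathcal U(x,I)$, with $E(x,0)=0$. Put $y=x+I$. At fixed $y$ we have $\partial_x\mathcal U=\mathcal U\,\mathrm{diag}(ik\sin\theta_j)$, so first-order perturbation theory gives $\partial_xE|_y=-v$ on the line $y=x$. Since $E$ vanishes on that line,
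$$
E(x,I)=v(x)I+O(I^2). \tag{6}
$$
The Hamiltonian flow of $E$ on $I=0$ is therefore $\dot x=v(x)$. A zero of $v$ with $v'<0$ is a saddle whose unstable branch leaves $I=0$.

For regular $k$ this branch is a straight line. By Eq. (2), $\mathcal U$ is similar to $F^\dagger V(y)^\dagger FV(x)$, where $F_{ab}=q^{-1/2}\omega^{ab}$. The shift $y\to y+2\pi/q$ conjugates this product by a diagonal matrix. Also, $F^2$ is the reflection $j\to-j$, so the transpose of the product is $V(x)F^\dagger V(-y)^\dagger F$. The spectrum is thus invariant under $y\to2x_a-y$ whenever $x_a\in(\pi/q)\mathbb Z$. Reflecting the line $y=x$ shows that $1$ is a simple eigenvalue on the line $x=x_a-I/2$, and that there
$$
E=0,\qquad \dot I=-2v(x_a+I/2). \tag{7}
$$

## III. EQS of flat-band states

### A. Main result

Let $\psi_0$ be a smooth normalized state with $\hat U_0\psi_0=\psi_0$. Its spinor is $\Psi_0=f(x)u(x)$ with $f$ smooth. After $t$ periods the state is $\Psi_t=\hat U_\epsilon^t\Psi_0$. We put
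$$
s=\epsilon t,\qquad z=\epsilon e^{\Lambda s}.
$$

Suppose that $\Lambda>0$. The analytic function $v$ then has finitely many zeros. Let $x_a$ be those with $v'(x_a)=-\Lambda$, and let $B_a$ be the basin of $x_a$ under $\dot x=v$. Let $h_a:B_a\to\mathbb R$ be the linearizing coordinate, defined by $vh_a'=-\Lambda h_a$ and $h_a'(x_a)=1$. Set
$$
m(x)=k\,\mathrm{Im}\sum_j\bar u_ju_j'\sin\theta_j+\frac{k^2}{2}\sum_j|u_j|^2\sin^2\theta_j , \tag{8}
$$
and define $\chi_a\in L^2(\mathbb R)$ by
$$
\chi_a(h_a(x))=\frac{f(x)}{\sqrt{h_a'(x)}}\exp\left[i\int_{x_a}^x\frac{m(x')-m(x_a)}{v(x')}\,dx'\right]. \tag{9}
$$
With $\tilde\chi_a$ the unitary Fourier transform of $\chi_a$, introduce the probability measure
$$
d\nu(\xi)=\sum_a|\tilde\chi_a(\xi)|^2d\xi+\Big(1-\sum_a\|\chi_a\|^2\Big)\delta(\xi)\,d\xi . \tag{10}
$$

**Theorem.** *Let $p,q$ be odd and coprime, and let the flat band be isolated.*

*(a) Suppose that $\Lambda>0$. In any limit with $\epsilon\to0$, $s\to\infty$ and $z\to0$, the distribution of $e^{-\Lambda s}\hat l$ converges weakly to $\nu$, and*
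$$
\langle\hat l^2\rangle_t=[A+o(1)]\,e^{2\Lambda\epsilon t},\qquad A=\sum_a\|\chi_a'\|^2<\infty . \tag{11}
$$
*If $k$ is regular, or if $\psi_0$ is exponentially localized in momentum, then $A>0$.*

*(b) Suppose that $k$ is regular. If $\epsilon\to0$ and $z\to z_*\in(0,\infty)$, the distribution of $\epsilon\hat l$ converges to that of $Y(z_*\xi)$, where $\xi$ has law $\nu$, and*
$$
\epsilon^2\langle\hat l^2\rangle_t\to\int Y(z_*\xi)^2d\nu(\xi),\qquad Y(\zeta)=2\big[h_a^{-1}(\zeta/2)-x_a\big]. \tag{12}
$$

*(c) Suppose that $\Lambda=0$. For every $\eta>0$ there is a $C_\eta$ such that $\langle\hat l^2\rangle_t\le C_\eta e^{\eta\epsilon t}$ for all $t$ and all sufficiently small $\epsilon$.*

Thus $\Lambda>0$ is necessary and sufficient for an isolated flat band to show EQS at a rate of order $\epsilon$. By the Proposition, part (a) applies to all $k$ outside a discrete set.

By the periodicity of $v$, the function $Y$ in Eq. (12) does not depend on $a$. It tends to $\pm2\pi/q$ at infinity, so the integral tends to $(2\pi/q)^2$ as $z_*\to\infty$. The window in (a) therefore cannot be enlarged for regular $k$: EQS ends at $t=[\ln(1/\epsilon)+O(1)]/(\Lambda\epsilon)$.

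### B. Theoretical analysis

We call the limits in (a) and (b) *admissible*. Let $\Gamma$ be the circle $I=0$. In case (b) we add to it the segments $x=x_a-I/2$, $|I|\le2\pi/q$. The three lemmas below are proved in Appendix D.

#### 1. Single-band reduction

**Lemma 1.** *There are real compactly supported symbols $E$ and $E_1$, with $E$ equal to the eigenphase near $\Gamma$ and $E_1(x,0)=m(x)$, and an operator $\hat{\mathcal J}=\mathrm{Op}(\kappa(u+\epsilon u_1))$, such that*
$$
\hat U_\epsilon\hat{\mathcal J}-\hat{\mathcal J}e^{-i\epsilon\hat H}=\epsilon\,\mathrm{Op}(r)+\epsilon^2\hat R,\qquad \hat H=\epsilon^{-1}\mathrm{Op}(E)+\mathrm{Op}(E_1). \tag{13}
$$
*Here $u(x,I)$ is a unit eigenvector extending $u(x)$, and $\kappa$ is a compactly supported cutoff equal to $1$ near $\Gamma$. The symbol $r$ has compact support and vanishes near $\Gamma$. Both $\hat R$ and $\epsilon\hat l\hat R$ are uniformly bounded.*

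Put $f_s=e^{-is\hat H}f$. By Eq. (6), $\|(\hat H-\hat H_0)\phi\|\le C\epsilon\|\phi\|_2$, where
$$
\hat H_0=\tfrac12(v\hat l+\hat lv)+m. \tag{14}
$$
Duhamel's formula gives $f_s\to e^{-is\hat H_0}f$ in $L^2$ as $\epsilon\to0$ at fixed $s$. By density this extends to all $f\in L^2$. For long times we need a bound with the exact exponent.

**Lemma 2.** *If $\lambda\ge\Lambda$ and $\lambda>0$, then*
$$
\|e^{-is\hat H}\phi\|_n\le Ce^{n\lambda s}\|\phi\|_n,\qquad n=1,2,\quad 0\le s\le1/\epsilon. \tag{15}
$$
*If $\Lambda>0$ and $\phi$ is smooth with compact support in $\{v\ne0\}\setminus\bigcup_aB_a$, then $\|e^{-is\hat H_0}\phi\|_1=o(e^{\Lambda s})$ as $s\to\infty$.*

By interpolation with $n=2$, the convergence at fixed $s$ also holds in $\|\cdot\|_1$ for smooth data.

#### 2. Pseudoclassical transport along the unstable branches

Assume $\Lambda>0$ and fix $x_a$. The implicit function theorem, applied to $E/I$, gives a curve $x=\gamma(I)$ through $(x_a,0)$ on which $E=0$. Along it,
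$$
\dot I=w(I):=-\partial_xE(\gamma(I),I)=\Lambda I+O(I^2).
$$
Define smooth functions $Y$ and $\Theta$ by
$$
\Lambda\zeta Y'=w(Y),\qquad \Lambda\zeta\Theta'=E_1(\gamma(Y),Y)-m(x_a), \tag{16}
$$
with $Y(0)=\Theta(0)=0$ and $Y'(0)=1$. In case (a) they are needed only near $\zeta=0$. In case (b), Eq. (7) shows that they exist for all $\zeta$ and that $Y$ is the function in Eq. (12).

Extend $\gamma$ to $\mathbb R$ with bounded derivatives, and let
$$
\hat T_a=\exp\Big[-\frac i\epsilon\int_0^{\epsilon\hat l}\gamma(I)\,dI\Big].
$$
This operator straightens the branch without changing momentum probabilities. For $\chi$ with $\tilde\chi\in C_c^\infty$, define a momentum wave function by
$$
\phi_s(l)=\frac{\tilde\chi(\xi)\,e^{-ism(x_a)-i\Theta(z\xi)}}{\sqrt{e^{\Lambda s}\,Y'(z\xi)}},\qquad \epsilon l=Y(z\xi), \tag{17}
$$
with $\phi_s=0$ outside the image of the support of $\tilde\chi$.

**Lemma 3.** *In every admissible limit,*
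$$
\limsup\|e^{-is\hat H}(f1_{B_a})-\hat T_a\phi_s\|\le\|\chi-\chi_a\|.
$$
*Moreover, $\mathrm{Op}(b)\hat T_a\phi_s\to0$ for every symbol $b$ that vanishes near $\Gamma$.*

We can now find the distribution of $e^{-\Lambda s}\hat l$ in the state $f_s$. Split $f$ into the pieces $f1_{B_a}$ and a remainder. By Lemma 3, each evolved piece is approximated arbitrarily well by a state $\hat T_a\phi_s$. Expectations in that state are Riemann sums. They converge to the image of $|\tilde\chi|^2d\xi$ under $\xi\mapsto Y(z_*\xi)/z_*$, where this map means the identity in case (a).

Different saddles do not interfere in the limit. Consider a cross term with a smooth compactly supported test function. Under $l\to l+1$, the phase of $\hat T_a^\dagger\hat T_{a'}$ advances by $x_a-x_{a'}+o(1)$, while the product of the other factors changes by $o(1)$ in $\ell^1$. Shifting the summation index shows that $1-e^{i(x_a-x_{a'})}$ times the cross term tends to zero.

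The remainder is an $L^2$ limit of functions $\phi$ of the kind described in the second part of Lemma 2. For these, Eq. (15) gives
$$
e^{-\Lambda s}\|e^{-is\hat H}\phi\|_1\le Ce^{-\Lambda s_0}\|e^{-is_0\hat H}\phi\|_1\qquad(s\ge s_0).
$$
The right side vanishes when $\epsilon\to0$ and then $s_0\to\infty$. The remainder therefore concentrates at $|l|=o(e^{\Lambda s})$, where the states (17) have vanishing weight. It supplies the atom in Eq. (10).

This proves the stated limit laws for $f_s$. By Eq. (15), the fourth moment of $e^{-\Lambda s}\hat l$ is bounded, so the second moments converge as well. In particular $A=\int\xi^2d\nu$ is finite. It is positive unless $f$ vanishes on every $B_a$. That cannot happen for regular $k$, when the basins have full measure, or for an exponentially localized $\psi_0$, which is analytic.

#### 3. Return to the rotor

A small amplitude at large momentum could spoil $\langle\hat l^2\rangle$, so the reduction must be controlled with a momentum weight. If a symbol $b$ vanishes near $\Gamma$, then
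$$
\|\mathrm{Op}(b)f_s\|\le Cz^2,\qquad\text{and}\qquad\|\mathrm{Op}(b)f_s\|\to0\ \text{ in admissible limits}. \tag{18}
$$
The bound follows from Eq. (15), since $b$ is divisible by $I^2$. It gives the limit in case (a), and Lemma 3 gives the limit in case (b).

From $\|[\hat l,\hat U_\epsilon]\|\le2k$ we get $\|\hat l\hat U_\epsilon^n\Phi\|\le\|\hat l\Phi\|+2kn\|\Phi\|$. Put $\Delta_t=\Psi_t-\hat{\mathcal J}f_s$, so that $\|\Delta_0\|_1=O(\epsilon)$. Summing Eq. (13) over the periods gives
$$
\|\Delta_t\|+\|\epsilon\hat l\Delta_t\|\le C\epsilon(1+s)^2+C\epsilon\sum_{t'<t}(1+s-\epsilon t')\,\varrho(\epsilon t'), \tag{19}
$$
where $\varrho(s')=\|\mathrm{Op}(r)f_{s'}\|+\|\mathrm{Op}(Ir)f_{s'}\|$.

The first term on the right is $o(z)$. By Eq. (18), $\varrho(s')\le Cz^2e^{-2\Lambda(s-s')}$, so the second term is $O(z^2)$. In case (b), Eq. (18) also gives $\varrho(s')\to0$ uniformly for bounded $s-s'$, and the second term tends to zero by dominated convergence. In both cases the right side is $o(z)$. Hence $\|\Delta_t\|\to0$ and $\|\hat l\Delta_t\|=o(e^{\Lambda s})$.

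It remains to remove $\hat{\mathcal J}$. We have $[\hat l,\hat{\mathcal J}]=O(1)$ and $\hat{\mathcal J}^\dagger\hat{\mathcal J}=1-\hat Q+O(\epsilon)$, where $\hat Q=\mathrm{Op}(1-\kappa^2)$. By Eq. (18), $\hat Qf_s\to0$. The characteristic functions of $e^{-\Lambda s}\hat l$ in the states $\hat{\mathcal J}f_s$ and $f_s$ thus have the same limit. So do the second moments, because
$$
|\langle\hat lf_s,\hat Q\hat lf_s\rangle|\le\|f_s\|_2\|\hat Qf_s\|+C\|f_s\|_1=o(e^{2\Lambda s}).
$$
This proves (a) and (b).

For (c), take any $\lambda>0$ in Lemma 2 and put $z=\epsilon e^{\lambda s}$. The bound in Eq. (18) still holds, and so does Eq. (19). They give $\|\hat l\Psi_t\|\le Ce^{\lambda s}$ for $z\le1$. For $z>1$ we have $\|\hat l\Psi_t\|\le C+2kt\le C+2kse^{\lambda s}$. Choosing $\lambda<\eta/2$ completes the proof. ∎

### C. Quantitative evaluation of EQS rates

*Antiresonance.* Take $q=1$ and $\psi_0=|0\rangle$. Then $v=k\sin x$, $m=\frac12k^2\sin^2x$ and $h=2\tan\frac{x-\pi}2$. Equation (9) gives
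$$
\chi(h)=[2\pi(1+h^2/4)]^{-1/2}e^{-ikh^2/(4+h^2)},
$$
and integrating $|\chi'|^2$ yields
$$
\langle\hat l^2\rangle_t\sim\frac{4+5k^2}{128}\,e^{2k\epsilon t}. \tag{20}
$$
The exponent is the one predicted in Ref. [2]. The crossover is governed by $Y(\zeta)=4\arctan(\zeta/4)$.

*Weak kicks.* For any odd coprime $p,q$, Appendix A gives
$$
\Lambda=\frac{qk}{S_{p/q}}+O(k^3),\qquad S_{p/q}=\sum_{n=0}^{q_0}\prod_{j=1}^{n}\frac{\sin^2[(2j-1)\pi p/q]}{\sin^2[2j\pi p/q]}. \tag{21}
$$
For the two resonances studied in Ref. [4], $S_{1/3}=2$ and $S_{3/5}=(7+\sqrt5)/2$. The same sum appears in Krasovsky's formula for the slope of the Harper discriminant at zero energy [15].

*The resonance $q=3$.* Let $k_1=4\pi/3^{3/2}\approx2.418$, and let $k_2\approx2.449$ be the first positive root of $\tan(3k/4)=-3k/2$. Appendix B shows that every $k\in(0,4\pi/3)\setminus[k_1,k_2]$ is regular, with
$$
\Lambda=\frac k2\left|1+\frac{3k}{2}\cot\frac{3k}{4}\right|. \tag{22}
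$$
On $[k_1,k_2)$ the velocity has additional zeros. There the right side of Eq. (22) is a positive lower bound for the exact rate (5). At $k=k_2$ one has $\Lambda=0$, and this is the only kick strength below $4\pi/3$ at which that happens.

The rate $\epsilon\Lambda$ is linear in $\epsilon$, is not monotonic in $k$, and collapses near $k=2.4$. All three features were found numerically in Ref. [4]. For $k=2$ and $\epsilon=10^{-4}$, Eq. (22) gives $\Lambda\approx1.21$, so $z$ reaches $1$ at $t\approx7.6\times10^4$. The simulation in Ref. [4] starts to leave the exponential law at about $6\times10^4$.

The origin of the factor $g(k)$ can now be identified. Up to normalization, the band potential of Ref. [4] is $P(x)=\sum_j|u_j|^2\cos\theta_j$, and the map is driven by its derivative. However,
$$
-kP'(x)=v(x)-k\sum_j\big(|u_j|^2\big)'\cos\theta_j . \tag{23}
$$
The true velocity is the band average of the force. Differentiating the averaged potential adds the last term, which is absent from the dynamics. For $q=1$ that term vanishes, in agreement with the value $g=1$ reported for that case.

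## IV. Concluding remarks

At every odd resonance, the spreading of an isolated flat band is governed by the explicit velocity (5). Its most strongly attracting zeros fix the rate, and transport toward them fixes the prefactor and the momentum distribution. For regular $k$, the same function also describes saturation. No correction for interband transitions is needed, since Eq. (19) shows that the state follows the band $u(x,I)$ throughout.

The theorem does not cover the discrete kick strengths at which the flat band touches another band. Nor does it cover initial states on the other bands, including the nearly flat ones at small $k$. The motion after the packet has reached the next row of saddles is also left open.

## Appendix A: Weak kicks

As $k\to0$, $G^\dagger[V,G]/k$ tends to $i(\cos\hat\theta-G^\dagger\cos\hat\theta\,G)$. Use the orthonormal vectors $e_l=q^{-1/2}(e^{il\theta_j})_j$ with $|l|\le q_0$. They satisfy $Ge_l=G_le_l$ and $e^{i\hat\theta}e_l=e_{l+1}$, where $e_{q_0+1}=e^{iqx}e_{-q_0}$.

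The operator $\cos\hat\theta-G^\dagger\cos\hat\theta\,G$ couples $e_l$ to $e_{l+1}$ with amplitude $\frac12[1+e^{i\pi p(2l+1)/q}]$, which vanishes at $l=q_0$. It is therefore an $x$-independent open chain with zero diagonal, as in Ref. [15]. The moduli of its hoppings are $|\sin(\pi pj/q)|\neq0$, for $j=1,\dots,q-1$.

The kernel of this chain is one-dimensional. Its unit vector $\sum b_le_l$ is supported on $l=-q_0+2n$, and $|b_{-q_0+2n}/b_{-q_0}|^2$ is the $n$th product in Eq. (21). The last product equals $1$, so $|b_{\pm q_0}|^2=1/S_{p/q}$. Only the two ends contribute to $\langle e^{i\hat\theta}\rangle$, which equals $\bar b_{-q_0}b_{q_0}e^{iqx}$.

It follows that the band is isolated for small $k>0$ and that the weights $|u_j|^2$ are analytic near $k=0$. They are even in $k$, because $k\to-k$ acts on $d_j$ as $x\to x+\pi$ does. Since $v$ is odd in $x$,
$$
v(x)=\pm\frac{k}{S_{p/q}}\sin qx+O(k^3)
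$$
in the $C^1$ norm. Hence small $k$ are regular and Eq. (21) holds.

## Appendix B: The solvable case $q=3$

Put $K=\sqrt3k$. Then $|\mathrm{Pf}_j|^2=|d_{j+1}-d_{j+2}|^2=2[1-\cos(K\sin\theta_j)]$, and
$$
v(x)=-k\,\frac{\sum_j\sin\theta_j\cos(K\sin\theta_j)}{\sum_j[1-\cos(K\sin\theta_j)]}. \tag{B1}
$$
Isolation fails exactly when all $d_j$ coincide for some $x$. This happens at $k=\frac{4\pi}{3}\sqrt{a^2+ab+b^2}$ with integers $a,b$. The first values, $4.19$, $7.26$ and $8.38$, agree with the topological transitions located numerically in Ref. [5]. Differentiating Eq. (B1) gives
$$
v'(0)=-\frac k2\Big[1+\frac{3k}2\cot\frac{3k}4\Big]. \tag{B2}
$$

We now locate all zeros of $v$ for $k<4\pi/3$, where $K<7.3$. Differentiate $\sin(K\sin\theta)=2\sum_{n\ \rm odd}J_n(K)\sin n\theta$ with respect to $K$. The sum in the numerator of Eq. (B1) becomes $6\sin(3x)\,Q(\cos6x)$, where
$$
Q=\sum_{n\ge0}J'_{6n+3}(K)\Big(1+2\sum_{i=1}^nT_i\Big)
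$$
and the $T_i$ are Chebyshev polynomials.

For $n\ge9$ we have $J_n(K)>0$. The ratios $r_n=J_{n+1}/J_n$ tend to zero and obey $r_n=K/(2n+2-Kr_{n+1})$, so downward induction gives $r_n\le1/2$. From $KJ_n'=(n-Kr_n)J_n$ and $|T_i'|\le i^2$ we obtain, on $[-1,1]$,
$$
\frac K2Q'\ge J_9\Big[5-\sum_{n\ge2}(6n+3)n^3\,64^{1-n}\Big]>0 .
$$
So $Q$ is strictly increasing.

By Eq. (B2), $Q(1)$ is positive for $k<k_2$ and negative for $k>k_2$. Evaluating at $x=\pi/6$ gives
$$
6Q(-1)=[1-\cos(K/2)][1+2\cos(K/2)],
$$
which is positive for $k<k_1$ and negative for $k>k_1$. Thus $Q$ has a zero in $[-1,1]$ only for $k\in[k_1,k_2]$, which proves Eq. (22). At $k_2$ the only zero of $Q$ is at $1$. Then $v$ vanishes only at multiples of $\pi/3$, with $v'=0$ there, so $\Lambda=0$.

## Appendix C: Proof that the flat band is isolated

Let $q\ge3$. Put $\zeta=(k\cos x,k\sin x)$, so that $k\cos\theta_j=\mathbf n_j\cdot\zeta$, where the $\mathbf n_j$ are the vertices of a regular $q$-gon. Now allow $\zeta\in\mathbb C^2$. The Pfaffians are entire functions of $\zeta$. We show that their common zero set $Z$ is discrete.

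The polynomial $\mathrm{Pf}_j$ is multilinear and homogeneous of degree $q_0$ in the $d_a$ with $a\ne j$. Evaluating it on indicator vectors gives its coefficients:
$$
\mathrm{Pf}_j=\sum_X\pm\det(\omega^{ab})_{a\in X,\,b\in X'}\prod_{a\in X}d_a . \tag{C1}
$$
Here $X$ runs over the $q_0$-element subsets of $\mathbb Z_q\setminus\{j\}$, and $X'$ is the complement of $X$ in that set. Note that $|d_a|=\exp(\mathbf n_a\cdot\mathrm{Im}\,\zeta)$.

Given a real unit vector $\mathbf y$, order the vertices by decreasing $\mathbf n_a\cdot\mathbf y$. Let $j$ be the median vertex, and let $X$ consist of the $q_0$ vertices before it. No value occurs three times, so every value on $X$ strictly exceeds every value on $X'$. Also, $X$ consists of consecutive vertices. Up to a phase, its coefficient in Eq. (C1) is therefore a Vandermonde determinant in the distinct numbers $\omega^b$, and it is nonzero.

This single term dominates $\mathrm{Pf}_j$ whenever $\mathrm{Im}\,\zeta$ is large and its direction is close to $\mathbf y$. By compactness of the set of directions, $\mathrm{Im}\,\zeta$ is bounded on $Z$.

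Let $Z_0$ be an irreducible component of $Z$. The function $\exp(-\zeta_1^2-\zeta_2^2)$ has modulus $\exp(|\mathrm{Im}\,\zeta|^2-|\mathrm{Re}\,\zeta|^2)$. This tends to zero at infinity in $Z_0$, so it attains a maximum there. By the maximum principle on irreducible analytic sets [16], the function is a nonzero constant on $Z_0$. Hence $Z_0$ is compact, and the same principle, applied to the coordinates, shows that it is a point. Thus $Z$ is discrete, and only finitely many $k=|\zeta|$ in a bounded interval violate isolation.

Finally, $\big(\sum_j|\mathrm{Pf}_j(0)|^2\big)^2v'(0)$ extends to a real-analytic function of $k\in\mathbb R$. It is not identically zero, by Appendix A, so its zeros are discrete. Since $\Lambda\ge|v'(0)|$, the Proposition follows. ∎

## Appendix D: Proofs of the lemmas

### Proof of Lemma 1

Choose a neighborhood of $\Gamma$ that deformation retracts onto the circle and on which $e^{-iE}$ is simple. The vector $u(x)$ extends to a smooth unit eigenvector there. Let $\mathcal U_\epsilon$ be the full symbol of $\hat U_\epsilon$, and put $\mathbf u=u+\epsilon u_1$ and $b=e^{-iE}(1-i\epsilon E_1)$. We require
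$$
\mathcal U_\epsilon\#\mathbf u=\mathbf u\#b+O(\epsilon^2).
$$
At order $\epsilon$, this says that $(\mathcal U-e^{-iE})u_1+iE_1e^{-iE}u$ equals a known smooth vector. The component along $u$ determines $E_1$. The orthogonal component determines $u_1\perp u$, because the eigenvalue is simple.

Unitarity, together with $\{e^{iE},e^{-iE}\}=0$, gives
$$
\mathbf u^\dagger\#\mathbf u=\bar b\#\mathbf u^\dagger\#\mathbf u\#b+O(\epsilon^2)=\mathbf u^\dagger\#\mathbf u+2\epsilon\,\mathrm{Im}E_1+O(\epsilon^2).
$$
So $E_1$ is real.

Multiply $\mathbf u$ by $\kappa$, and cut off $E$ and $E_1$ outside a neighborhood of the support of $\kappa$. The operator $\mathrm{Op}(e^{-i\sigma E}(1-i\epsilon\sigma E_1))$ solves the evolution equation generated by $\epsilon\hat H$ up to $O(\epsilon^2)$ for $0\le\sigma\le1$. Hence $e^{-i\epsilon\hat H}=\mathrm{Op}(b)+O(\epsilon^2)$. The product formula now gives Eq. (13), and every term of $r$ contains a derivative of $\kappa$. Every remainder involves a factor with compactly supported symbol, so it stays bounded after multiplication by $\epsilon\hat l$.

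To identify $E_1(x,0)$, let $\hat\Pi$ be the flat-band projector. Expand Eq. (1) in $\epsilon$ on smooth states, and use $\hat\Pi G^\dagger\hat V^\dagger G=\hat\Pi\hat V^\dagger$. This gives
$$
\hat\Pi(\hat U_\epsilon-1)\hat{\mathcal J}f=\hat\Pi(\hat U_\epsilon-\hat U_0)\hat{\mathcal J}f=-\frac{i\epsilon}2\hat\Pi\big[(\hat l+k\sin\hat\theta)^2-\hat l^2\big](uf)+O(\epsilon^2).
$$
By Eqs. (5), (8) and (14), the right side is $-i\epsilon u\hat H_0f+O(\epsilon^2)$. Equation (13) gives the same expression with $E_1(x,0)$ in place of $m$. The two functions therefore coincide. ∎

### Proof of Lemma 2

We first construct a symbol $D=b(x,I)I$, with $b>0$ and $b=1$ for large $|I|$, such that
$$
c:=\{E,D\}/D\le\lambda .
$$
For $b=e^\beta$ one has $c=-\partial_xE/I+\{E,\beta\}$, which is smooth. Call a zero of $v$ *critical* if $v'=-\lambda$ there.

*Near the zeros of $v$.* At a critical zero, take linear coordinates $(\sigma,I)$ in which the linearized flow is $\dot\sigma=-\lambda\sigma$, $\dot I=\lambda I$. At the origin $c=\lambda$. The linearized flow acts invertibly on linear forms, so a linear $\beta$ removes the linear terms of $c$. Adding $M(\sigma^2-I^2)$ to $\beta$ adds $-2\lambda M(\sigma^2+I^2)$ to the quadratic part of $c$. For large $M$, the function $c$ then has a strict local maximum $\lambda$. Near the other zeros take $\beta=0$, so that $c<\lambda$.

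*On the circle.* Between consecutive zeros, use the flow time $s$ as coordinate. The condition $c<\lambda$ says that $\beta-\int_0^s(\lambda+v')\,ds'$ has negative derivative. This already holds near both ends. At the upstream zero $v'\ge0$, so the expression tends to $+\infty$ as $s\to-\infty$. The two end pieces can therefore be joined with negative derivative. (If $v\equiv0$, simply take $\beta=0$.)

*On the cylinder.* Extend $\beta$ off the circle, keeping its local form near the critical zeros. By continuity, $c\le\lambda$ on some strip $|I|\le\delta$. Replace $e^\beta I$ by $\rho(e^\beta I)$. Here $\rho$ is smooth and odd, equals the identity near $0$, is concave on the positive axis, and becomes constant before the edges of the strip are reached. This multiplies $c$ by $y\rho'(y)/\rho(y)\in[0,1]$, evaluated at $y=e^\beta I$. Continue $D$ by these constants beyond the support of $E$, and then interpolate to $I$ without introducing zeros. Outside the strip $c=0$.

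Now let $\hat D=\epsilon^{-1}\mathrm{Op}(D)=\frac12[\mathrm{Op}(b)\hat l+\hat l\,\mathrm{Op}(b)]$. Since $b$ is bounded below, $\|\hat D^n\phi\|+\|\phi\|$ is uniformly equivalent to $\|\phi\|_n$ for $n=1,2$. The commutator formula gives
$$
i[\hat H,\hat D]=\mathrm{Op}(c)\hat D+\hat B,
$$
where the symbol of $\hat B$ and its derivatives are uniformly bounded. In particular, $[\hat D,\hat B]$ and $[\hat D,\mathrm{Op}(c)]$ are uniformly bounded. For $\phi(s)=e^{-is\hat H}\phi$, Gårding's inequality yields
$$
\frac{d}{ds}\|\hat D^n\phi(s)\|\le(n\lambda+C\epsilon)\|\hat D^n\phi(s)\|+C\|\phi(s)\|_{n-1}.
$$
Gronwall's inequality, applied first for $n=1$ and then for $n=2$, proves Eq. (15).

For the second assertion take $\lambda=\Lambda$, and repeat the estimate with $\hat H_0$ and $b(x,0)$. The evolution under $\hat H_0$ carries supports along $\dot x=v$. The closure of the forward orbit of $\operatorname{supp}\phi$ contains no critical zero, so $c(x,0)\le\Lambda'$ on it for some $\Lambda'\in(0,\Lambda)$. The growth is therefore $O(e^{\Lambda's})$. ∎

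### Proof of Lemma 3

Conjugation by $\hat T_a$ multiplies the matrix element with $l'-l=n$ by $\exp[in\gamma(I)+O(\epsilon^2|n|^3)]$, where $I=\epsilon(l+l')/2$. Hence
$$
\hat T_a^\dagger\mathrm{Op}(b)\hat T_a=\mathrm{Op}(b^\gamma)+O(\epsilon^2),\qquad b^\gamma(x,I)=b(x+\gamma(I),I).
$$
For real $l$, the function (17) has the form $e^{-\Lambda s/2}\Phi_s(e^{-\Lambda s}l)$. The functions $\Phi_s$ are bounded in $C_c^\infty$ at all times up to the final one.

In the identity
$$
(\mathrm{Op}(b^\gamma)\phi_s)(l)=\sum_nb^\gamma_n(\epsilon l-\epsilon n/2)\,\phi_s(l-n),
$$
Taylor expand in the shift $n$, using the rapid decay of the Fourier coefficients. To zeroth order,
$$
\mathrm{Op}(b^\gamma)\phi_s=b(\gamma(\epsilon l),\epsilon l)\,\phi_s+O(e^{-\Lambda s}+\epsilon) \tag{D1}
$$
in $\ell^2$. This proves the second assertion.

For $b=E$ we expand to first order. The zeroth-order term vanishes on the support of $\phi_s$. Since $E^\gamma_n(I)=O(|I|)$, the second-order remainder is bounded by a rapidly convergent sum of translates of
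$$
\epsilon(1+|l|)|\phi_s''|+\epsilon|\phi_s'|+\epsilon^2|\phi_s|.
$$
Its norm is $O(\epsilon e^{-\Lambda s}+\epsilon^2)$. Together with Eq. (D1) for $b=E_1$, this gives
$$
\hat T_a^\dagger\hat H\hat T_a\phi_s=-\frac i\epsilon w(\epsilon l)\phi_s'-\frac i2w'(\epsilon l)\phi_s+E_1(\gamma(\epsilon l),\epsilon l)\phi_s+O(e^{-\Lambda s}+\epsilon).
$$
By Eq. (16), the three explicit terms add up to $i\partial_s\phi_s$. Duhamel's formula then gives, for $s\ge s_0$,
$$
\|e^{-i(s-s_0)\hat H}\hat T_a\phi_{s_0}-\hat T_a\phi_s\|\le C(e^{-\Lambda s_0}+\epsilon s). \tag{D2}
$$

It remains to compare the two states at time $s_0$. Let $\epsilon\to0$ with $s_0$ fixed. By Poisson summation, $\hat T_a\phi_{s_0}$ tends to the periodization of
$$
e^{-is_0m(x_a)}e^{\Lambda s_0/2}\chi\big(e^{\Lambda s_0}(x-x_a)\big).
$$
The state $e^{-is_0\hat H}(f1_{B_a})$ tends to its evolution under $\hat H_0$. By the method of characteristics, this is supported in $B_a$ and equals
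$$
e^{-is_0m(x_a)}\exp\Big[-i\int_{x_a}^x\frac{m-m(x_a)}{v}\,dx'\Big]\sqrt{h_a'(x)}\;e^{\Lambda s_0/2}\chi_a\big(e^{\Lambda s_0}h_a(x)\big).
$$
Rescale $x-x_a$ by $e^{\Lambda s_0}$. Since $h_a'(x_a)=1$, the distance between these two functions tends to $\|\chi-\chi_a\|$ as $s_0\to\infty$. This is immediate when $\chi_a$ is continuous with compact support, and it follows in general by $L^2$ approximation. Since $\epsilon s\to0$ in admissible limits, Eq. (D2) completes the proof. ∎
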